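\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\LN}{\mathcal L^N}
\newcommand{\HN}{\mathcal H^{N-1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{A short proof of the integral representation in $BV\times L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Carita and Zappale on the relaxation of $\int_\Omega f(x,u,v,\nabla u)\,dx$ in $BV\times L^p$, $1<p\le\infty$. One lemma yields the bulk, jump and Cantor lower bounds, and one covering by cubes yields the recovery sequence. No earlier lower semicontinuity or relaxation theorem is used, and one of the original continuity assumptions is dropped.

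Keywords: relaxation, convexity-quasiconvexity, functions of bounded variation, blow-up.

MSC2020 classification: 49J45, 26B30.
\end{abstract}

\section{Introduction}

Energies in which a gradient interacts with a second field occur in the study of multiphase solids, where the two variables are strain and chemical composition \cite{FKP1,FKP2}, and in image decomposition \cite{RZCh}. If the growth in the gradient is linear, minimizing sequences may develop jumps and Cantor parts, and the energy has to be extended to $BV$.

Let $\Omega\subset\R^N$ be bounded and open, let $f:\Omega\times\R^d\times\R^m\times\R^{d\times N}\to[0,+\infty)$ be continuous, and let $1<p\le\infty$. We consider
\[
J(u,v):=\int_\Omega f(x,u,v,\nabla u)\,dx,\qquad (u,v)\in W^{1,1}(\Omega;\R^d)\times L^p(\Omega;\R^m),
\]
and its relaxation
\begin{equation}\label{relaxed}
\overline J_p(u,v):=\inf\Big\{\liminf_{n\to\infty}J(u_n,v_n):\ u_n\in W^{1,1},\ u_n\to u\text{ in }L^1,\ v_n\rightharpoonup v\text{ in }L^p\Big\},
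\end{equation}
with weak$*$ convergence if $p=\infty$. For $p<\infty$ the hypotheses are the following.
\begin{itemize}
\item[$(H_0)$] Each $f(x,u,\cdot,\cdot)$ is convex-quasiconvex (Definition \ref{defcq}).
\item[$(H_1)_p$] For some $C>0$,
\[
\tfrac1C(|b|^p+|\xi|)-C\le f(x,u,b,\xi)\le C(1+|b|^p+|\xi|).
\]
\item[$(H_2)_p$] To each compact $S\subset\Omega\times\R^d$ corresponds a continuous $\omega_S$, with $\omega_S(0)=0$, such that for $(x,u),(x',u')\in S$
\[
|f(x,u,b,\xi)-f(x',u',b,\xi)|\le\omega_S(|x-x'|+|u-u'|)(1+|b|^p+|\xi|).
\]
\item[$(H_3)_p$] For some $c',L>0$ and $\tau\in(0,1]$, the recession function
\[
f_p^\infty(x,u,b,\xi):=\limsup_{t\to+\infty}t^{-1}f(x,u,t^{1/p}b,t\xi)
\]
satisfies, whenever $t(|b|^p+|\xi|)>L$,
\[
|t^{-1}f(x,u,t^{1/p}b,t\xi)-f_p^\infty(x,u,b,\xi)|\le c't^{-\tau}(|b|^{(1-\tau)p}+|\xi|^{1-\tau}).
\]
\end{itemize}
Given an orthonormal basis $\nu_1,\dots,\nu_{N-1},\nu$, let $Q_\nu$ be the open unit cube centred at $0$ with edges along these vectors. Let $\mathcal A(c^+,c^-,\nu)$ consist of the maps $z\in W^{1,1}(Q_\nu;\R^d)$ which equal $c^\pm$ on the faces $\{y\cdot\nu=\pm\frac12\}$ and are $1$-periodic in the directions $\nu_1,\dots,\nu_{N-1}$. The surface density is
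\begin{equation}\label{Kp}
\begin{aligned}
K_p(x,b,c^+,c^-,\nu):=\inf\Big\{\int_{Q_\nu}f_p^\infty(x,z,\eta,\nabla z)\,dy:\ &z\in\mathcal A(c^+,c^-,\nu),\\
&\eta\in L^\infty(Q_\nu;\R^m),\ \int_{Q_\nu}\eta\,dy=b\Big\}.
\end{aligned}
\end{equation}

\begin{theorem}\label{mainp}
Assume $1<p<\infty$, $(H_0)$ and $(H_1)_p$--$(H_3)_p$. Then, for all $(u,v)\in BV(\Omega;\R^d)\times L^p(\Omega;\R^m)$,
\begin{equation}\label{rep}
\begin{aligned}
\overline J_p(u,v)={}&\int_\Omega f(x,u,v,\nabla u)\,dx+\int_{J_u}K_p(x,0,u^+,u^-,\nu_u)\,d\HN\\
&+\int_\Omega f_p^\infty\Big(x,u,0,\frac{dD^cu}{d|D^cu|}\Big)\,d|D^cu|.
\end{aligned}
\end{equation}
\end{theorem}

For $p=\infty$ we put $f^\infty(x,u,b,\xi):=\limsup_{t\to+\infty}t^{-1}f(x,u,b,t\xi)$ and define $K_\infty$ by \eqref{Kp} with $f^\infty$ in place of $f_p^\infty$. Hypotheses $(H_1)_\infty$--$(H_3)_\infty$ require that, for every $M>0$, the three conditions above hold for $|b|\le M$, with $t^{1/p}=1$, with the powers of $|b|$ deleted, and with constants and moduli that may depend on $M$.

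\begin{theorem}\label{maininfty}
Assume $(H_0)$ and $(H_1)_\infty$--$(H_3)_\infty$. Then \eqref{rep} holds for $\overline J_\infty$ on $BV(\Omega;\R^d)\times L^\infty(\Omega;\R^m)$, with $K_\infty$ and $f^\infty$ in place of $K_p$ and $f_p^\infty$.
\end{theorem}

These are Theorems 1.1 and 1.2 of Carita and Zappale \cite{CZ}. There $(H_2)$ also contains a one-sided estimate in $x$, uniform in $u\in\R^d$, which we do not need. The results extend the theorem of Fonseca and M\"uller \cite{FM2} for coercive densities $f(x,u,\nabla u)$, and the cases treated in \cite{FKP1,CZ0,RZCh}. For densities without $v$, Rindler and Shaw \cite{RS1,RS2} have weakened the hypotheses of \cite{FM2} by means of their theory of liftings.

The proof in \cite{CZ} takes the bulk term from \cite{RZ} and adapts the jump and Cantor arguments of \cite{FM2} to the pair $(u,v)$. Its upper bound uses the measure property of the localized relaxation, Yosida transforms, Whitney coverings, and successive approximations by planar, polyhedral and piecewise constant data. We replace all of this by three steps.
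\begin{enumerate}
\item A single lemma freezes the coefficients and imposes boundary values on a blow-up sequence, at every type of point (Lemma \ref{key}). Wherever the first field is altered, the second is simply set to zero.
\item In the singular cell problems the mean of the second field can be reset to zero at no cost (Lemma \ref{compress}). Hence the behaviour of $v_n$ near jump and Cantor points never has to be tracked.
\item Almost optimal cell profiles are pasted into finitely many cubes carrying most of $|D^su|$. The resulting map has a small singular part, so that mollification completes the upper bound.
\end{enumerate}

Several ingredients are borrowed. The blow-up method and truncation at levels chosen by averaging come from \cite{FM1,FM2}, and the one-dimensional blow-up at Cantor points from \cite{ADM}. Our choice of radii there is a variant of \cite[Lemma 2.13]{FM2}. The rescaling in Lemma \ref{compress} appears in the upper bound of \cite{CZ}, where it is also shown that $K_\infty$ does not depend on $b$. The analogous property of $f^\infty$ on rank-one matrices is in \cite{FKP1}. Pasting local competitors along a covering is the idea behind the global method \cite{BFM}; see also the constructions in \cite{KR,RS1}. What we contribute is the way these ideas are combined.

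Section \ref{notation} lists the facts we quote and proves two lemmas. Section \ref{densities} concerns the energy densities. Theorem \ref{mainp} is proved in Section \ref{secp}, and Theorem \ref{maininfty} is deduced in Section \ref{secinfty}.

\section{Notations and auxiliary results}\label{notation}

The following convention lets us treat all exponents together.
\begin{itemize}
\item If $p<\infty$, then $B:=\R^m$, $\Phi(b,\xi):=|b|^p+|\xi|$ and $F:=f_p^\infty$.
\item If $p=\infty$, we fix $M\ge1$ and set $B:=\{|b|\le M\}$, $\Phi(b,\xi):=|\xi|$, $F:=f^\infty$ and $1/p:=0$.
\end{itemize}
Until Section \ref{secinfty}, the variable $b$ and all second fields take values in $B$, and constants may depend on $M$. We write $\overline J_B(u,v)$ and $K_B(x,c^+,c^-,\nu)$ for \eqref{relaxed} and for \eqref{Kp} with $b=0$, under this restriction on $v_n$ and $\eta$. For $p<\infty$ they are $\overline J_p(u,v)$ and $K_p(x,0,c^+,c^-,\nu)$. In all cases $\Phi(t^{1/p}b,t\xi)=t\Phi(b,\xi)$.

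We put $Q_\nu(x,r):=x+rQ_\nu$ and write $Q$ for $Q_\nu$ when $\nu$ is understood. The next theorem collects the differentiation and covering theorems for cubes of arbitrary orientation; see \cite[Proposition 2.2]{ADM} and \cite[Theorems 5.51 and 5.52]{AFP}.

\begin{theorem}\label{morse}
Let $\kappa,\mu$ be finite positive Radon measures on $\Omega$, and let $g\in L^1(\kappa)$.
\begin{itemize}
\item[i)] For $\kappa$-a.e.\ $x$ and every cube $Q_\nu$, the cubes $Q_r:=Q_\nu(x,r)$, taken open or closed, satisfy
\[
\lim_{r\to0}\frac{\mu(Q_r)}{\kappa(Q_r)}=\frac{d\mu}{d\kappa}(x)<\infty,\qquad
\lim_{r\to0}\frac1{\kappa(Q_r)}\int_{Q_r}|g-g(x)|\,d\kappa=0.
\]
\item[ii)] If a family of closed cubes contains arbitrarily small cubes centred at each point of a Borel set $\Sigma\subset\Omega$, then a countable disjoint subfamily covers $\kappa$-almost all of $\Sigma$.
\end{itemize}
\end{theorem}

For $u\in BV(\Omega;\R^d)$ we have $Du=\nabla u\,\LN+D^su$, where
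\[
D^su=(u^+-u^-)\otimes\nu_u\,\HN\lfloor J_u+D^cu.
\]
We identify $u$ with its approximate limit where this exists. The \emph{step} with data $(c^+,c^-,\nu)$ is the map equal to $c^\pm$ on $\{\pm y\cdot\nu>0\}$. The facts below are in \cite[Chapters 2 and 3]{AFP}; the rank-one property is due to Alberti \cite{A}, and the surjectivity of the trace to Gagliardo \cite{G}.

\begin{proposition}\label{bv}
Let $u\in BV(\Omega;\R^d)$. In i)--iii), limits are taken as $r\to0$.
\begin{itemize}
\item[i)] For $\LN$-a.e.\ $x_0$, $(u(x_0+ry)-u(x_0))/r\to\nabla u(x_0)y$ in $L^1_{\rm loc}$.
\item[ii)] For $\HN$-a.e.\ $x_0\in J_u$, the maps $u(x_0+ry)$ converge in $L^1_{\rm loc}$ to the step with data $(u^+,u^-,\nu_u)(x_0)$, and $r^{1-N}|Du|(Q_{\nu_u}(x_0,r))\to|u^+-u^-|(x_0)$.
\item[iii)] For $|D^cu|$-a.e.\ $x_0$, the approximate limit $u(x_0)$ exists, $\frac{dDu}{d|Du|}(x_0)=\frac{dD^cu}{d|D^cu|}(x_0)=a\otimes\nu$ with $|a|=|\nu|=1$, and
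\[
r^{-N}|Du|(Q_\nu(x_0,r))\to\infty,\qquad r^{1-N}|Du|(Q_\nu(x_0,r))\to0.
\]
\item[iv)] The trace maps $W^{1,1}(Q)$ onto $L^1(\partial Q)$. If $w_k,w\in BV(Q;\R^d)$, $w_k\to w$ in $L^1(Q)$ and $|Dw_k|(Q)\to|Dw|(Q)$, then $w_k\to w$ in $L^1(\partial Q)$.
\end{itemize}
\end{proposition}

The lower bound rests on the following lemma.

\begin{lemma}\label{key}
Let $h_k(y,s,b,\xi)$ and $h(s,b,\xi)$ be nonnegative continuous functions of $y\in Q$, $s\in\R^d$, $b\in B$, $\xi\in\R^{d\times N}$. Assume that $h\le C(1+\Phi)$ and that, for every $R>0$,
\begin{equation}\label{conv}
e_k(R):=\sup_{y,b,\xi,\ |s|\le R}\frac{|h_k(y,s,b,\xi)-h(s,b,\xi)|}{1+\Phi(b,\xi)}\to0.
\end{equation}
Let $w_k\in W^{1,1}(Q;\R^d)$ converge in $L^1$ to $w\in BV(Q;\R^d)$, and let $\eta_k\in L^p(Q;B)$ satisfy $\int_Q\eta_k\,dy\to b_0$ and $\sup_k\int_Q\Phi(\eta_k,\nabla w_k)\,dy<\infty$. Then for each $\e>0$ there are $z\in W^{1,1}(Q;\R^d)$ and $\eta\in L^\infty(Q;B)$ such that $z=w$ on $\partial Q$, $|\int_Q\eta\,dy-b_0|\le\e$, and
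\[
\int_Qh(z,\eta,\nabla z)\,dy\le\liminf_{k\to\infty}\int_Qh_k(y,w_k,\eta_k,\nabla w_k)\,dy+\e.
\]
\end{lemma}

\begin{proof}
Pass to a subsequence along which the lower limit is a limit and $|\nabla w_k|\LN$ converges weakly$*$ to a finite measure $\sigma$ on the open cube $Q$. Choose integers $j_k\to\infty$ so slowly that $e_k(4^{j_k})\to0$. The $j_k$ sets $\{2^i<|w_k|<2^{i+1}\}$, $j_k\le i<2j_k$, are disjoint. Hence for one of these $i$ the number $R_k:=2^i$ satisfies
\begin{equation}\label{shell}
\int_{\{R_k<|w_k|<2R_k\}}|\nabla w_k|\,dy\le C/j_k.
\end{equation}
Fix a smooth $\vartheta:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\bar w_k:=\vartheta(|w_k|/R_k)w_k$. Then $|\nabla\bar w_k|\le C|\nabla w_k|$, and $\nabla\bar w_k=0$ a.e.\ on $\{|w_k|\ge2R_k\}$. Moreover $\bar w_k\to w$ in $L^1$, because $\{w_k\}$ is equi-integrable and $R_k\to\infty$.

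Let $w^*\in W^{1,1}(Q;\R^d)$ have the same trace as $w$. For $\delta>0$ let $\Gamma_\delta:=\{y\in Q:{\rm dist}(y,\partial Q)\le\delta\}$, and take $\zeta\in C_c^\infty(Q;[0,1])$ with $\zeta=1$ off $\Gamma_\delta$ and $|\nabla\zeta|\le C/\delta$. Define
\[
z_k:=\zeta\bar w_k+(1-\zeta)w^*,\qquad E_k:=\Gamma_\delta\cup\{|w_k|>R_k\},\qquad\bar\eta_k:=\eta_k\chi_{Q\setminus E_k}.
\]
Then $z_k=w$ on $\partial Q$. Off $E_k$ nothing has been changed and $|w_k|\le4^{j_k}$, so
\[
\int_Qh(z_k,\bar\eta_k,\nabla z_k)\,dy\le\int_Qh_k(y,w_k,\eta_k,\nabla w_k)\,dy+Ce_k(4^{j_k})+C\int_{E_k}(1+|\nabla z_k|)\,dy.
\]
By \eqref{shell}, the contribution of $E_k\setminus\Gamma_\delta$ to the last integral tends to $0$. On $\Gamma_\delta$ we have $|\nabla z_k|\le C\zeta|\nabla w_k|+|\nabla w^*|+C|\bar w_k-w^*|/\delta$. Therefore
\[
\limsup_{k\to\infty}\int_{E_k}(1+|\nabla z_k|)\,dy\le C\sigma(\Gamma_\delta)+\int_{\Gamma_\delta}(1+|\nabla w^*|)\,dy+\frac C\delta\int_{\Gamma_\delta}|w-w^*|\,dy.
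\]
Since $w-w^*$ has zero trace, integration along segments normal to the faces bounds the last term by $C|D(w-w^*)|(\Gamma_\delta)$. The sets $\Gamma_\delta$ decrease to $\emptyset$, so the right-hand side tends to $0$ with $\delta$. Also, by H\"older's inequality, $|\int_Q(\eta_k-\bar\eta_k)\,dy|\le C|E_k|^{1-1/p}$, and $p>1$.

Thus, for small $\delta$ and then large $k$, the pair $(z_k,\bar\eta_k)$ satisfies both inequalities with $\e/2$. Take $z:=z_k$ and $\eta:=\bar\eta_k\chi_{\{|\bar\eta_k|\le l\}}$ with $l$ large, and use dominated convergence.
\end{proof}

For the upper bound we use the usual smoothing of $BV$ maps in the following form.

\begin{lemma}\label{smooth}
For every $u\in BV(\Omega;\R^d)$ there are $u_n\in W^{1,1}(\Omega;\R^d)$ with
\[
\|u_n-u\|_{L^1}\le1/n,\qquad\|\nabla u_n-\nabla u\|_{L^1}\le|D^su|(\Omega)+1/n.
\]
\end{lemma}

\begin{proof}
Let $\{\phi_i\}_{i\ge1}\subset C_c^\infty(\Omega)$ be a locally finite partition of unity and put $g_i:=\phi_i\nabla u+u\otimes\nabla\phi_i$, so that $\sum_ig_i=\nabla u$. Choose mollifiers $\varrho_i$ which change $\phi_iu$ and $g_i$ by at most $2^{-i}/n$ in $L^1$, and which keep the supports locally finite and compact in $\Omega$. Then $u_n:=\sum_i\varrho_i*(\phi_iu)$ has the required properties, since
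\[
\nabla u_n-\nabla u=\sum_i(\varrho_i*g_i-g_i)+\sum_i\varrho_i*(\phi_iD^su).
\]
\end{proof}

\section{Properties of the energy densities}\label{densities}

\subsection{Convex-quasiconvex functions}

\begin{definition}\label{defcq}
A continuous function $h(b,\xi)$ is convex-quasiconvex if
\begin{equation}\label{jensen}
h\Big(\int_Q\eta\,dy,\xi\Big)\le\int_Qh(\eta,\xi+\nabla\varphi)\,dy
\end{equation}
for all $\xi$, all bounded measurable $\eta$, and all $\varphi\in W_0^{1,\infty}(Q;\R^d)$.
\end{definition}

Averages over any other bounded open set give the same notion: place a scaled copy of one set inside the other, and extend $\eta$ by its mean and $\varphi$ by zero.

\begin{proposition}\label{cq}
Let $h$ be convex-quasiconvex with $0\le h\le C(1+\Phi)$. Then \eqref{jensen} holds for all $\eta\in L^\infty(Q;B)$ and all $Q$-periodic $\varphi\in W^{1,1}(Q;\R^d)$. Moreover $h(b,\cdot)$ is Lipschitz, with a constant depending only on $C$, $d$ and $N$.
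\end{proposition}

\begin{proof}
If $\varphi$ has zero trace, \eqref{jensen} follows by density. If $\varphi$ is periodic, extend $\eta$ periodically and apply Lemma \ref{key} with $h_k=h$, $w_k(y)=\xi y+\varphi(ky)/k$ and $\eta_k(y)=\eta(ky)$. All these pairs have the energy on the right of \eqref{jensen}. The case of zero trace and the continuity of $h$ then give \eqref{jensen} as $\e\to0$.

Testing with constant $\eta$ and sawtooth functions of one coordinate shows that $h$ is convex in each entry of $\xi$. A convex function on $\R$ with $0\le g(t)\le C_0+C|t|$ has slopes in $[-C,C]$, whatever $C_0$ is. This gives the Lipschitz bound.
\end{proof}

\subsection{The recession functions}

The definition of $F$ and $(H_1)$ give
\begin{equation}\label{hom}
0\le F\le C\Phi,\qquad F(x,u,t^{1/p}b,t\xi)=tF(x,u,b,\xi)\quad(t>0).
\end{equation}
Furthermore,
\begin{equation}\label{rec}
|t^{-1}f(x,u,t^{1/p}b,t\xi)-F(x,u,b,\xi)|\le Ct^{-\tau}(1+\Phi(b,\xi))\quad(t\ge1).
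\end{equation}
Indeed, this follows from $(H_3)$ if $t\Phi>L$, and otherwise both terms on the left are at most $C/t$. So $F$ is a locally uniform limit of rescalings of $f$. In particular it is continuous, and convex-quasiconvex in $(b,\xi)$.

\subsection{The surface energy densities}

\begin{lemma}\label{compress}
Let $h(s,b,\xi)$ be continuous, with $0\le h\le C\Phi$ and $h(s,t^{1/p}b,t\xi)=th(s,b,\xi)$ for $t>0$. Let $z\in\mathcal A(c^+,c^-,\nu)$ and $\eta\in L^\infty(Q;B)$, and let $w$ be the step with data $(c^+,c^-,\nu)$. Then there are $z^j\in\mathcal A(c^+,c^-,\nu)$ and $\eta^j\in L^\infty(Q;B)$ such that $\int_Q\eta^j\,dy=0$, $z^j\to w$ in $L^1(Q)$ and in $L^1(\partial Q)$, and
\[
\int_Qh(z^j,\eta^j,\nabla z^j)\,dy\to\int_Qh(z,\eta,\nabla z)\,dy.
\]
\end{lemma}

\begin{proof}
Extend $z$ and $\eta$ periodically in the directions $\nu_1,\dots,\nu_{N-1}$. For odd $j\ge3$ put $b_j:=-\frac{j^{1/p}}{j-1}\int_Q\eta\,dy$ and
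\begin{equation}\label{zj}
(z^j,\eta^j)(y):=\begin{cases}(z(jy),\,j^{1/p}\eta(jy))&\text{if }|y\cdot\nu|<\frac1{2j},\\ (w(y),\,b_j)&\text{otherwise.}\end{cases}
\end{equation}
Then $\eta^j$ has values in $B$ and mean zero. The integrals of $|z^j-w|$ over $Q$ and $\partial Q$ are $1/j$ times those of $|z-w|$. By homogeneity and periodicity, the energy in the slab $\{|y\cdot\nu|<\frac1{2j}\}\cap Q$ is exactly $\int_Qh(z,\eta,\nabla z)\,dy$. The remaining energy is at most $C\Phi(b_j,0)$, which tends to $0$ because $p>1$.
\end{proof}

\begin{proposition}\label{surface}
Let $x\in\Omega$, $s\in\R^d$, $z\in\mathcal A(c^+,c^-,\nu)$, and let $\eta\in L^\infty(Q;B)$ have arbitrary mean. Then
\begin{align}
\int_QF(x,z,\eta,\nabla z)\,dy&\ge K_B(x,c^+,c^-,\nu),\label{cellj}\\
\int_QF(x,s,\eta,\nabla z)\,dy&\ge F(x,s,0,(c^+-c^-)\otimes\nu).\label{cellc}
\end{align}
Moreover, $K_B$ is independent of the choice of $\nu_1,\dots,\nu_{N-1}$, is upper semicontinuous, and satisfies $K_B\le C|c^+-c^-|$.
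\end{proposition}

\begin{proof}
By Lemma \ref{compress} it suffices to prove both inequalities when $\eta$ has mean zero. Then \eqref{cellj} is the definition of $K_B$. Inequality \eqref{cellc} follows from Proposition \ref{cq}, since $z(y)-(c^+-c^-)(y\cdot\nu)$ is $Q$-periodic.

Let $Q'$ be the cube given by another choice of $\nu_1,\dots,\nu_{N-1}$, and consider the pairs \eqref{zj} on $Q'$. The slab in $Q'$ consists of $j^{N-1}(1+o(1))$ period cells, of which $o(j^{N-1})$ are incomplete. So on $Q'$ too $z^j\to w$ in $L^1$, the integrals of $\Phi(\eta^j,\nabla z^j)$ are bounded, and the energies tend to $\int_QF(x,z,\eta,\nabla z)\,dy$. By Lemma \ref{key} (along a subsequence) and \eqref{cellj}, both applied on $Q'$, this number is at least the density defined with $Q'$. Independence follows by symmetry.

Finally, let $\nu=Pe_N$ with $P$ orthogonal, and let $\ell(y):=\frac12(c^++c^-)+(c^+-c^-)y_N$. Then $K_B$ is the infimum of
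\[
\int_{Q_{e_N}}F\big(x,\ell+\varphi,\eta,(\nabla\ell+\nabla\varphi)P^T\big)\,dy
\]
over $\varphi\in\mathcal A(0,0,e_N)$ and bounded $\eta$ of mean zero. Each such integral is continuous in $(x,c^+,c^-,P)$ by dominated convergence, so $K_B$ is upper semicontinuous. The choice $\varphi=0$, $\eta=0$ gives the bound.
\end{proof}

\section{Main results: $BV\times L^p$}\label{secp}

In this section $1<p\le\infty$, and $u\in BV(\Omega;\R^d)$ and $v\in L^p(\Omega;B)$ are fixed. Put $\kappa:=\LN+|D^su|$ on $\Omega$, and
\[
\lambda:=f(x,u,v,\nabla u)\,\LN+K_B(x,u^+,u^-,\nu_u)\,\HN\lfloor J_u+F\Big(x,u,0,\frac{dD^cu}{d|D^cu|}\Big)|D^cu|.
\]
By Section \ref{densities}, $\lambda$ is a finite measure and $\lambda\ll\kappa$. We shall prove that $\overline J_B(u,v)=\lambda(\Omega)$.

\subsection{Blow-up}

Consider cubes $Q_k:=Q_\nu(x_0,r_k)\subset\subset\Omega$, numbers $\theta_k\ge1$ and vectors $s_k\in\R^d$, and put $\alpha_k:=\theta_kr_k^N$. Pairs $(U,V)$ on $Q_k$ correspond to pairs $(z,\eta)$ on $Q=Q_\nu$ through
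\begin{equation}\label{scale}
U(x_0+r_ky)=s_k+r_k\theta_kz(y),\qquad V(x_0+r_ky)=\theta_k^{1/p}\eta(y).
\end{equation}
Let $\hat u_k$ be the map corresponding to $U=u$, and set
\[
h_k(y,s,b,\xi):=\theta_k^{-1}f(x_0+r_ky,\,s_k+r_k\theta_ks,\,\theta_k^{1/p}b,\,\theta_k\xi).
\]
Then $\frac1C\Phi-C\le h_k\le C(1+\Phi)$, and
\begin{equation}\label{change}
\begin{aligned}
\int_{Q_k}f(x,U,V,\nabla U)\,dx&=\alpha_k\int_Qh_k(y,z,\eta,\nabla z)\,dy,\\
\int_{\partial Q_k}|U-u|\,d\HN&=\alpha_k\int_{\partial Q}|z-\hat u_k|\,d\HN,
\end{aligned}
\end{equation}
where traces are taken from inside.

We call $x_0$ a bulk, jump or Cantor point according as i), ii) or iii) of Proposition \ref{bv} applies, and we make the following choices. Here $u$, $v$, $\nabla u$, $u^\pm$ and $\nu_u$ are evaluated at $x_0$, and $a\otimes\nu$ is as in iii).
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
&\text{bulk}&\text{jump}&\text{Cantor}\\ \hline
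\nu&e_N&\nu_u&\nu\\
\theta_k&1&1/r_k&r_k^{-N}|Du|(Q_k)\\
s_k&u&0&\text{mean of $u$ on }Q_k\\
w(y)&\nabla u\,y&\text{step }(u^+,u^-,\nu)&a\,\psi(y\cdot\nu)\\
h(s,b,\xi)&f(x_0,u,b,\xi)&F(x_0,s,b,\xi)&F(x_0,u,b,\xi)\\
\gamma&f(x_0,u,v,\nabla u)&K_B(x_0,u^+,u^-,\nu)&F(x_0,u,0,a\otimes\nu)
\end{array}
\]

\begin{lemma}\label{blowup}
For $\kappa$-a.e.\ $x_0$ there are radii $r_k\to0$ with $\kappa(\partial Q_k)=0$ and, at Cantor points, a nondecreasing $\psi:(-\frac12,\frac12)\to\R$ of total increment $1$, such that:
\begin{itemize}
\item[a)] $h_k\to h$ in the sense of \eqref{conv};
\item[b)] $\kappa(Q_k)/\alpha_k\to\beta$ for some $\beta\in(0,\infty)$, and $\lambda(Q_k)/\alpha_k\to\gamma$;
\item[c)] $\hat u_k\to w$ in $L^1(Q)$, and at jump and Cantor points also in $L^1(\partial Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
All radii outside a countable set satisfy $\kappa(\partial Q_\nu(x_0,r))=0$, and we use only these. Parts a) and b) hold for any such sequence $r_k\to0$.

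a) At jump points $s_k+r_k\theta_ks=s$. At the other points this quantity tends to $u(x_0)$, uniformly for $|s|\le R$. By $(H_2)$, replacing the first two arguments of $f$ by their limits changes $h_k$ by $o(1)(1+\Phi)$. At jump and Cantor points $\theta_k\to\infty$, and \eqref{rec} applies.

b) We have $d\LN/d\kappa=1$ $\LN$-a.e.\ and $d|Du|/d\kappa=1$ $|D^su|$-a.e. By Theorem \ref{morse} and Proposition \ref{bv}, the first limit holds with $\beta=|u^+-u^-|(x_0)$ at jump points and $\beta=1$ elsewhere. In each case $\frac{d\lambda}{d\kappa}(x_0)=\gamma/\beta$, which gives the second limit.

c) At bulk and jump points this follows from Proposition \ref{bv} i), ii) and iv). At a Cantor point, the function $\theta(r):=r^{-N}|Du|(Q_\nu(x_0,r))$ is left continuous and tends to $\infty$ as $r\to0$. Choose $r_k<1/k$ with $\theta(r_k)\le1+\inf_{r<1/k}\theta(r)$. Then
\[
|D\hat u_k|(Q)=1,\qquad|D\hat u_k|(tQ)=t^N\frac{\theta(tr_k)}{\theta(r_k)}\ge t^N\Big(1-\frac1{\theta_k}\Big)\quad(0<t<1).
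\]
Since $\hat u_k$ has mean zero, along a subsequence $\hat u_k\to w$ in $L^1(Q)$ and $|D\hat u_k|\overset*\rightharpoonup\sigma$ in $Q$. The inequality above gives $\sigma(t\overline Q)\ge t^N$, so $\sigma(Q)=1$. By Theorem \ref{morse} i), applied to $|Du|$ and $dDu/d|Du|$, the measures $D\hat u_k-(a\otimes\nu)|D\hat u_k|$ tend to $0$ in total variation. Hence $Dw=(a\otimes\nu)\sigma$. As $w$ has mean zero, it has the form $a\psi(y\cdot\nu)$ with $\psi$ as stated. Since $|Dw|(Q)=1$, the traces converge by Proposition \ref{bv} iv).
\end{proof}

\subsection{Lower semicontinuity}

\begin{theorem}\label{lower}
$\overline J_B(u,v)\ge\lambda(\Omega)$.
\end{theorem}

\begin{proof}
Let $(u_n,v_n)$ be admissible for $\overline J_B(u,v)$. We may assume that $J(u_n,v_n)$ has a finite limit and that $\mu_n:=f(x,u_n,v_n,\nabla u_n)\LN\overset*\rightharpoonup\mu$ in $\Omega$. Since $\mu(\Omega)\le\lim J(u_n,v_n)$ and $\lambda\ll\kappa$, it suffices to show that $d\mu/d\kappa\ge d\lambda/d\kappa$ $\kappa$-a.e. By Theorem \ref{morse} and Lemma \ref{blowup} b), this amounts to showing that for $\kappa$-a.e.\ $x_0$ the finite limit
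\[
\Lambda:=\lim_{k\to\infty}\mu(\overline{Q_k})/\alpha_k=\beta\,\frac{d\mu}{d\kappa}(x_0)
\]
is at least $\gamma$.

Let $(w_k,\eta_k)$ correspond to $(u_{n_k},v_{n_k})$ through \eqref{scale}, where $n_k$ is so large that
\[
\mu_{n_k}(Q_k)\le\mu(\overline{Q_k})+\frac{\alpha_k}k,\qquad\|w_k-\hat u_k\|_{L^1(Q)}\le\frac1k,\qquad\Big|\int_{Q_k}(v_{n_k}-v)\,dx\Big|\le\frac{r_k^N}k.
\]
Then $w_k\to w$ in $L^1(Q)$ and $\limsup_k\int_Qh_k(y,w_k,\eta_k,\nabla w_k)\,dy\le\Lambda$. By coercivity, $\int_Q\Phi(\eta_k,\nabla w_k)\,dy$ is bounded, and along a subsequence $\int_Q\eta_k\,dy$ converges to some $b_0$. For each $\e>0$, Lemma \ref{key} provides $(z,\eta)$ with
\begin{equation}\label{competitor}
z=w\text{ on }\partial Q,\qquad\Big|\int_Q\eta\,dy-b_0\Big|\le\e,\qquad\int_Qh(z,\eta,\nabla z)\,dy\le\Lambda+\e.
\end{equation}

\noindent\textbf{Bulk part.} We may take $x_0$ to be a Lebesgue point of $v$, so that $b_0=v(x_0)$. By Proposition \ref{cq}, the energy in \eqref{competitor} is at least $f(x_0,u(x_0),\int_Q\eta\,dy,\nabla u(x_0))$, which tends to $\gamma$ as $\e\to0$.

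\noindent\textbf{Jump part.} Here $z\in\mathcal A(u^+(x_0),u^-(x_0),\nu)$, and the energy is at least $\gamma$ by \eqref{cellj}.

\noindent\textbf{Cantor part.} Here $z\in\mathcal A(c^+,c^-,\nu)$, where $c^\pm$ are the limits of $a\psi$ at $\pm\frac12$. Since $c^+-c^-=a$, the energy is at least $\gamma$ by \eqref{cellc}.

Letting $\e\to0$ gives $\Lambda\ge\gamma$ in all three cases.
\end{proof}

\subsection{Upper bound}

\begin{theorem}\label{upper}
$\overline J_B(u,v)\le\lambda(\Omega)$.
\end{theorem}

\begin{proof}
Fix $\e\in(0,1)$; the constants below do not depend on it. Let $\Sigma$ be an $\LN$-null Borel set carrying $|D^su|$ and made of jump and Cantor points at which Lemma \ref{blowup} holds. Choose an open set $O$ with $\Sigma\subset O\subset\Omega$ and $|O|<\e$.

\smallskip\noindent\textbf{Step 1. Local competitors.} For each $x_0\in\Sigma$ there are $z\in W^{1,1}(Q;\R^d)$ and $\eta\in L^\infty(Q;B)$ with
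\[
\int_Qh(z,\eta,\nabla z)\,dy<\gamma+\e\beta,\qquad\int_{\partial Q}|z-w|\,d\HN<\e\beta.
\]
At a jump point, apply Lemma \ref{compress} to an almost optimal pair for $K_B$. At a Cantor point, take $\eta=0$ and $z=a\tilde\psi(y\cdot\nu)$, where $\tilde\psi$ is a piecewise affine interpolant of $\psi$ with the same end values, close to $\psi$ in $L^1$. Since $\tilde\psi'\ge0$ and $\int\tilde\psi'=1$, the energy of this pair is exactly $\gamma$ by \eqref{hom}.

By Lemma \ref{blowup} a) and dominated convergence,
\[
\int_Qh_k(y,z,\eta,\nabla z)\,dy\to\int_Qh(z,\eta,\nabla z)\,dy.
\]
Let $(U,V)$ correspond to $(z,\eta)$ on $Q_k$. By \eqref{change} and Lemma \ref{blowup} b), c), for all large $k$ we have $\overline{Q_k}\subset O$ and
\begin{equation}\label{local}
\int_{Q_k}f(x,U,V,\nabla U)\,dx\le\lambda(Q_k)+\e\kappa(Q_k),\qquad\int_{\partial Q_k}|U-u|\,d\HN\le\e\kappa(Q_k).
\end{equation}

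\noindent\textbf{Step 2. Pasting.} By Theorem \ref{morse} ii), finitely many of these cubes, with disjoint closures, cover all but $\e$ of the mass of $|D^su|$. Let $(u_\e,v_\e)$ equal the corresponding pair $(U,V)$ in each of them, and $(u,v)$ elsewhere. Then $u_\e\in BV(\Omega;\R^d)$. The boundaries of the cubes are $|Du|$-null, so the inner and outer traces of $u$ agree on them, and the jump of $u_\e$ there has size $|U-u|$. Summing \eqref{local} gives
\begin{equation}\label{global}
\int_\Omega f(x,u_\e,v_\e,\nabla u_\e)\,dx\le\lambda(\Omega)+\e\kappa(\Omega),\qquad|D^su_\e|(\Omega)\le\e+\e\kappa(\Omega).
\end{equation}
Thus $|Du_\e|(\Omega)$ and $\|v_\e\|_{L^p}$ are bounded, by $(H_1)$ and the choice of $B$. Both $u_\e-u$ and $v_\e-v$ vanish outside a compact subset of $O$. The Sobolev and H\"older inequalities give
\[
\|u_\e-u\|_{L^1}\le C|O|^{1/N}|D(u_\e-u)|(\Omega)\le C\e^{1/N}.
\]
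If $p'<\infty$ is the conjugate exponent and $\varphi\in L^{p'}(\Omega;\R^m)$, then
\[
\Big|\int_\Omega(v_\e-v)\cdot\varphi\,dx\Big|\le C\|\varphi\|_{L^{p'}(O)}\to0\quad\text{as }\e\to0.
\]
So $v_\e\rightharpoonup v$ in $L^p$, weakly$*$ if $p=\infty$.

\smallskip\noindent\textbf{Step 3. Smoothing.} Let $u_{\e,n}$ be the approximations of $u_\e$ from Lemma \ref{smooth}; they converge to $u_\e$ in $L^1$ and a.e.\ along a subsequence. The Lipschitz bound in Proposition \ref{cq} gives
\[
J(u_{\e,n},v_\e)\le\int_\Omega f(x,u_{\e,n},v_\e,\nabla u_\e)\,dx+C\big(|D^su_\e|(\Omega)+1/n\big).
\]
By dominated convergence and \eqref{global}, some $n=n(\e)>1/\e$ satisfies $J(u_{\e,n},v_\e)\le\lambda(\Omega)+C\e$. As $\e\to0$ along a sequence, these pairs are admissible for $\overline J_B(u,v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainp}]
For $p<\infty$ we have $\overline J_B=\overline J_p$, and $\lambda(\Omega)$ is the right-hand side of \eqref{rep}. Combine Theorems \ref{lower} and \ref{upper}.
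\end{proof}

\section{Main results: $BV\times L^\infty$}\label{secinfty}

\begin{proof}[Proof of Theorem \ref{maininfty}]
Write $B_M:=\{|b|\le M\}$. For every $M\ge\max\{1,\|v\|_{L^\infty}\}$, Theorems \ref{lower} and \ref{upper} represent $\overline J_{B_M}(u,v)$, and only the jump term of the representation depends on $M$. Weakly$*$ convergent sequences are bounded, so $\overline J_{B_M}(u,v)$ decreases to $\overline J_\infty(u,v)$ as $M\to\infty$. Each $\eta$ in \eqref{Kp} is bounded, so $K_{B_M}(x,c^+,c^-,\nu)$ decreases to $K_\infty(x,0,c^+,c^-,\nu)$. Since $K_{B_M}\le K_{B_1}\le C|c^+-c^-|$, dominated convergence on $J_u$ concludes the proof.
\end{proof}

\end{document}
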